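\documentclass[a4paper,12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsthm,amsmath}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\eps}{\varepsilon}
\newcommand{\vt}{\vartheta}
\newcommand{\sA}{\mathsf{A}}
\newcommand{\sB}{\mathsf{B}}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title[]{Propagation for all time in the stochastic FitzHugh-Nagumo system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the long-time fate of a travelling pulse in the FitzHugh-Nagumo system on the line, with slow recovery and small multiplicative white noise that vanishes at rest. With probability exponentially close to one the excitation never dies out: spikes spread in both directions, at least at almost the speed of the pulse, and every point fires infinitely often. A nontrivial stationary state exists for arbitrarily small noise. We also determine the order of the logarithm of the probability that a long stimulus dies out. The proof rests on the fact that backpropagation is much cheaper than propagation failure.
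\end{abstract}

\maketitle

\section{Introduction}

\noindent
This paper asks what becomes of a travelling pulse once the time scales covered by stability theory have passed. We consider the FitzHugh-Nagumo system
\begin{equation}
\label{FHN}
\begin{aligned}
\partial_t u &= u_{xx}+f(u)-w+\sigma g(u)\,\xi\,,\\
\partial_t w &= \eps(u-\gamma w)
\end{aligned}
\end{equation}
on $\R_+\times\R$. Here $\eps,\gamma,\sigma>0$, and $\xi$ is space-time white noise, integrated in the sense of It\^o. The reaction term is
\begin{equation}
\tag{\bf A1}
f(u)=u(1-u)(u-a)\,,\qquad 0<a<\tfrac12\,,
\end{equation}
so that the scalar equation $u_t=u_{xx}+f(u)$ has a front of speed $c_0=\sqrt2(\frac12-a)$. On the dispersion coefficient we assume, for some $g_0>0$,
\begin{equation}
\tag{\bf A2}
\begin{aligned}
&g \text{ is Lipschitz with compact support},\quad g(0)=0\,,\\
&|g(u)|\ge g_0|u|\quad\text{for } |u|\le 2\,.
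\end{aligned}
\end{equation}
The standard example is $g(u)=u$, cut off at large values. Since $g(0)=0$, the rest state is absorbing: an axon at rest never fires.

\medskip\noindent
For $\sigma=0$, small $\eps$ and $\gamma<4/(1-a)^2$, the system has a stable pulse of speed $c_0+o(1)$, behind which the medium returns to rest \cite{Car,Has,Jones}. Stannat \cite{St} proved a stability estimate for scalar bistable fronts with noise. He proposed it as a first step towards the noisy system and its features: propagation failure, backpropagation, annihilation and spontaneous pulses. Such effects are familiar from simulations \cite{LGNS,SS,TJ}.

\medskip\noindent
The rigorous theory has since been extended to multiscale expansions \cite{KS}, to systems and translation invariant noise \cite{HH1}, to the FitzHugh-Nagumo pulse \cite{EGK}, to exponentially long times \cite{HH2,Mac} and to synchronization \cite{KvW}. These works mostly treat spatially coloured noise. They follow the solution while it stays near a single wave, which they guarantee at most up to times $\exp(C/\sigma^2)$. Results on an infinite time horizon, such as \cite{MMR}, concern scalar equations. We know of no result that decides whether the noisy system eventually stops conducting.

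\medskip\noindent
We show that with high probability it does not, although the solution ceases to be a single pulse. Fix $m\ge3$ so large that $g$ vanishes outside $(-m,m)$ and $f(-m)\ge m/\gamma$, $f(m)\le -m/\gamma$. Initial conditions are continuous with $|u_0|\le m$, $|w_0|\le m/\gamma$. For a constant $A\ge1$ we require
\begin{equation}
\tag{\bf I}
\begin{aligned}
&|u_0(x)|\le Ae^{-x/A},\quad |w_0(x)|\le A\eps e^{-x/A} &&\text{for } x\ge0\,,\\
&|w_0(x)|\le A\eps(1+|x|) &&\text{for } x\le0\,,\\
&u_0(x)\ge\tfrac34 &&\text{for } -\tfrac1{A\eps}\le x\le -A\,.
\end{aligned}
\end{equation}

\begin{example}
\label{Ex}
The right-moving fast pulse, centred at its leading edge, satisfies {\bf (I)} with $A$ independent of $\eps$. This follows from its construction as a perturbation of the singular orbit. A second example is the \emph{long stimulus}: $w_0=0$, $u_0=1$ on $[-1/\eps,-1]$, and $u_0=0$ outside $[-1/\eps-1,0]$.
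\end{example}

\noindent
We say that there is a \emph{spike} at $(t,x)$ if $u(t,x)\ge\frac34$.

\begin{theorem}
\label{th1}
Assume {\bf (A1)} and {\bf (A2)}, and let $A\ge1$ and $0<c<c_0$. There are $\kappa_0,\eps_0>0$, and for every $\eps\le\eps_0$ some $\sigma_0>0$, with the following property. If $0<\sigma\le\sigma_0$ and {\bf (I)} holds, then with probability at least
$$
1-\exp\Big(-\frac{\kappa_0}{\eps\sigma^2}\Big)
$$
both of the following are true.
\begin{itemize}
\item[(i)] For all large $t$, the time interval $[t/2,t]$ contains a spike at some $x\ge ct$ and a spike at some $x\le -ct$.
\item[(ii)] Every point $x\in\R$ has spikes at arbitrarily large times.
\end{itemize}
\end{theorem}

\begin{theorem}
\label{th2}
For $\eps$ and $\sigma$ as in Theorem \ref{th1}, the system \eqref{FHN} has a stationary distribution that is invariant under spatial translations and gives no mass to the rest state.
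\end{theorem}

\noindent
Complete failure is nevertheless possible.

\begin{theorem}
\label{th3}
Assume {\bf (A1)} and {\bf (A2)}. There is $C$ such that, whenever $\eps\le1$ and $E_0=\int u_0^2+\eps^{-1}w_0^2\,dx<\infty$,
$$
P\big(\|u(t)\|_\infty\to0\big)\ge\exp\big(-C(1+E_0)/\sigma^2\big)
$$
for all sufficiently small $\sigma$. In particular, for the long stimulus, $\eps\le\eps_0$ and small $\sigma$,
$$
\exp\Big(-\frac{C'}{\eps\sigma^2}\Big)\le P\big(\|u(t)\|_\infty\to0\big)\le\exp\Big(-\frac{\kappa_0}{\eps\sigma^2}\Big)
$$
with $C'$ independent of $\eps$ and $\sigma$.
\end{theorem}

\noindent
Thus a pulse is not orbitally stable for all time, however weak the noise, because its wake fires again. But it is this instability that makes conduction permanent. We do not prove a matching upper bound on the speed or uniqueness of the stationary state, and $\sigma_0$ is not explicit.

\medskip\noindent
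The proof compares two actions. Stopping a front that runs into recovered medium costs at least a constant times $1/\eps$ (Proposition \ref{propFront}). Launching a new front from fading activity costs an arbitrarily small fraction of this (Proposition \ref{propIgn}). Survival does not follow at once, since fronts annihilate each other and the system has no comparison principle. We avoid describing collisions altogether. Instead we show that activity cannot disappear from a large region without offering many chances of a new launch.

\medskip\noindent
Several tools are borrowed. The comparison with oriented percolation \cite{Dur} was used for a scalar SPDE by Mueller and Tribe \cite{MT}. The representation of entropy by a drift goes back to F\"ollmer \cite{Foe}, and its use for large deviations to \cite{BD}. Controlling a front by an exponential envelope that is slow when far from the reaction zone is an idea found in Zlato\v{s} \cite{Zla}.

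\subsection{Realization of \eqref{FHN} as evolution equation}

By the standard existence and comparison theory for one-dimensional SPDEs (see \cite{Shi}), \eqref{FHN} has a unique continuous mild solution, and it stays in the rectangle $|u|\le m$, $|w|\le m/\gamma$. It is a Feller process for the locally uniform topology. We write $(\cF_t)$ for the filtration of $\xi$ and put $M=m+m/\gamma+1$. Absorbing a constant into $\sigma$, we let the Lipschitz constant of $g$ be $1$.

Replacing $\sigma\xi$ by a function $\phi\in L^2$ gives the \emph{forced system}. Let $\phi$ be bounded with compact support, and replace $\sigma\xi$ by $\phi+\sigma\xi$, the noise being possibly switched off outside an interval. The usual moment bounds show that, as $\sigma\to0$, the solution converges to that of the forced system, locally uniformly in probability. The convergence is uniform in the initial state and in $\phi$, for given bounds on its size and support.

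Constants $C$ never depend on $\eps$ or $\sigma$.

\section{The deterministic case}
\label{secDet}

\noindent
Since $|g(u)|\le|u|$, the forced system has the form
\begin{equation}
\label{ctrl}
u_t=u_{xx}+f(u)-w+hu\,,\qquad w_t=\eps(u-\gamma w)
\end{equation}
with $|h|\le|\phi|$. In this section a \emph{solution} on a rectangle is a continuous pair with $|u|,|w|\le M$ that satisfies \eqref{ctrl} in the sense of distributions. No boundary condition is imposed. Its \emph{cost} on a set is $\iint h^2$ over that set. We measure the distance from rest by the \emph{amplitude}
$$
\cE(t,x)=\max\Big\{|w(t,x)|\,,\ \sup_{|z|\le1}\Big|\int_x^{x+z}u(t,y)\,dy\Big|\Big\}\,.
$$

\begin{lemma}
\label{lemDecay}
There are $\vt_0,\mu_0,\lambda>0$, and for each $t_*\ge1$ a constant $C$, such that the following holds for $\eps\le1$. Let $I=[x-d,x+d]$ and let $(u,w)$ be a solution of cost at most $\rho$ on $[0,t+t_*]\times I$. Suppose that $|u|+|w|\le\alpha$ on $\{0\}\times I$ and $\cE\le2\vt_0$ on $[0,t]\times I$. Then
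$$
|u|+|w|\le e^{C(1+\rho)}\big(\alpha e^{-\lambda\eps t}+e^{-\mu_0d}\big)\qquad\text{on }[t,t+t_*]\times\{x\}\,.
$$
\end{lemma}

\noindent
We prove this in Section \ref{secFront}. A set on which $\cE\le\vt_0$ is called \emph{calm}.

\medskip\noindent
Put $\mu=\min\{\mu_0/10,\,1/(10A),\,\sqrt{a/2}\}$. Further constants, independent of $\eps$, are chosen in the following order:
\begin{itemize}
\item $R$, speeds $c<c_1<c_2<c_0$ and an integer $t_*$ (Lemma \ref{lemScalar});
\item $R_1,\eta,J$ (Lemma \ref{lemSlice});
\item large integers $C_2$ and $C_1$, then a small $\kappa\le1$;
\item a small $\vt\le\vt_0/8$ (Section \ref{secIgn}).
\end{itemize}
Then $\eps$ is taken small, and we set
$$
r=\kappa/\eps,\quad k=\lceil r/\eta\rceil,\quad D=9Jk,\quad T_*=C_2kt_*,\quad L_0=C_1,\quad L_1=C_1(1+r).
$$
Choose $T_0$ with $2Me^{-\lambda\eps T_0}\le e^{-4\mu L_1}$ and $2Me^{-\gamma\eps (T_0-1)}\le\vt/16$, and put
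$$
S=10(T_0+L_1T_*),\qquad \eta_0=e^{-5\mu L_1}.
$$
The cost is \emph{locally at most} $\rho$ on a set if it is at most $\rho$ on the intersection of that set with any square of side $S$.

Let $\rho\in\{0,r\}$ and $L=C_1(1+\rho)$. An interval is \emph{clear} at time $t$ if it is calm during some period $[t_0,t]$, where either $t_0\le t-T_0$, or $|u|+|w|\le e^{-4\mu L}$ on the interval at time $t_0$. If the cost is locally at most $\rho$ and $C_1$ is large, Lemma \ref{lemDecay} gives
\begin{equation}
\label{P}
\begin{aligned}
&[x-\tfrac L2,x+\tfrac L2]\text{ clear at time }t\\
&\qquad\Longrightarrow\quad |u|+|w|\le e^{-3\mu L}\ \text{ on }[t,t+t_*]\times\{x\}\,.
\end{aligned}
\end{equation}
So a clear interval loses at most the length $L$ at each end in time $t_*$.

\begin{definition}
A state has a \emph{seed} at $x$ if $u\ge\frac34$ on $[x-R,x+R]$. It has an \emph{envelope} at $Y$ of range $L$ if
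$$
|u(x)|\le Me^{-\mu(x-Y)},\qquad |w(x)|\le\tfrac\eta4e^{-\mu(x-Y)}\qquad\text{for }Y\le x\le Y+L\,.
$$
It has a \emph{front} at $Y$ if, in addition, there are $k+1$ seeds in $[Y-D,Y]$ at mutual distances larger than $2R_1$, and $|w|\le\eta/2$ on $[X-J,Y]$, where $X$ is the leftmost of these seeds.
\end{definition}

\noindent
Nothing is assumed about the state behind the front.

\begin{proposition}
\label{propFront}
Suppose that at time $t$ there is a front at $Y$ of range $L$ and that $[Y+L/2,b]$ is clear, where $b\ge Y+5LT_*$. Let the cost be locally at most $\rho$ on the union of $[t,t+T_*]\times[X-J,b]$ and the past of the clear interval. Then at time $t+T_*$ there is a front of range $L$ at some
$$
Y'\in[Y+c_1T_*,\,Y+LT_*]\,.
$$
Moreover $\cE\le\vt_0/4$ on $[t,t+T_*]\times[Y'+L/2,\,b-LT_*]$, so this interval is clear again. If $\rho=0$, one seed at time $t$ suffices in place of $k+1$.
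\end{proposition}

\noindent
This is proved in Section \ref{secFront}. We next need some regularity. If the cost is locally at most $r$, interior parabolic estimates bound the $C^{1/4}$-norm of $u$ near $(t,x)$ by $C(1+\|h\|_{L^2([t-1,t]\times[x-2,x+2])})$. Now $w$ is an average of $u$ with the weight $\eps e^{-\eps\gamma(t-s)}$. By the Cauchy-Schwarz inequality, after a time $T_0$,
$$
|w(t,x)-w(t,x')|\le C(1+\sqrt{\eps r})\,|x-x'|^{1/4}+\vt/16\,.
$$
Since $\eps r\le1$, there are $\delta_0>0$, independent of $\eps$, and $\Delta=\Delta(\eps)$ with $1/\Delta\in\mathbb N$, such that after a time $T_0$
\begin{align}
\label{smooth}
|w(t,x)-w(t,x')|&\le\vt/4\qquad\text{for }|x-x'|\le\delta_0\,,\\
\label{grid}
|\cE(t,x)-\cE(t',x)|&\le\vt/4\qquad\text{for }|t-t'|\le\Delta\,.
\end{align}
We call $y$ a \emph{spark} of a state if $\cE(y)\ge\vt/2$ and \eqref{smooth} holds with $x=y$.

\begin{proposition}
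\label{propIgn}
There is an integer $T_1=T_1(\eps)\ge T_0+T_*$ such that the following holds for every $\ell\ge10L_1T_1$ and every initial state. All forcings below are bounded uniformly in the state.
\begin{itemize}
\item[(i)] If $y$ is a spark, a forcing supported near $y$ makes $u\ge1$ on $[y-R,y+R]$ by time $C/\eps$. If there is a seed at $x$ and $|y-x|\le1$, the same can be achieved at time $1$.
\item[(ii)] Let $y$ be a spark and $\cE(0,\cdot)\le\vt$ on $[y,y+5\ell]$. There is a forcing $\phi$, supported in $[0,T_1]\times[y-\ell,y+\ell]$, with
$$
\|\phi\|_{L^2}^2\le r/2000\,,
$$
for which there is a front of range $L_1$ at some $Y\in[y+D,y+\ell]$ at time $T_1$, and $\cE\le\vt_0/4$ on $[0,T_1]\times[Y+L_1/2,y+4\ell]$.
\item[(iii)] If $\cE(0,\cdot)\le\vt$ on $[x-\ell,x+\ell]$ and there is no forcing, then $\cE(t,x)\le\vt_0/4$ for $t\le T_1$.
\end{itemize}
\end{proposition}

\noindent
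Section \ref{secIgn} contains the proof. Both propositions have mirror images for left-moving fronts. In \eqref{P}--\eqref{grid} and in the propositions, the conclusions are obtained with a margin larger than $4\eta_0$, and the hypotheses are needed only up to errors of this size. These statements therefore hold also for functions within $2\eta_0$ of a solution.

\section{The system with noise}

\noindent
From now on $\eps$ is fixed and $\sigma$ is small. We fix $\ell=\ell(\eps)$ large and put
$$
q=\exp\big(-r/(12\sigma^2)\big)\,,\qquad p=q^{1/100}\,.
$$
The elements of $\Delta\Z$ are called \emph{grid times}.

\subsection{Changes of measure}

We need estimates in a space-time box $B$ that hold whatever happens outside. Call a probability measure $Q\ll P$ \emph{admissible} for $B$ if, under $Q$, the restriction of $\xi$ to $B$ is a white noise relative to $(\cF_t)$. Let $P_B^*(E)$ be the supremum of $Q(E)$ over all admissible $Q$. The event $E$ need not depend on $B$ only.

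\begin{lemma}
\label{lemProd}
If $B_1,\dots,B_n\subset B$ have disjoint interiors, then for all events $E_i$
$$
P_B^*(E_1\cap\dots\cap E_n)\le\prod_i P^*_{B_i}(E_i)\,.
$$
\end{lemma}

\begin{proof}
Let $Q_0$ be admissible for $B$, let $E=\bigcap E_i$, and suppose $Q_0(E)>0$. Let $Q$ have $Q_0$-density proportional to $1_E+\delta$. As $\delta\to0$ we have $Q(E)\to1$, and the relative entropy $H(Q|Q_0)$ tends to $-\log Q_0(E)$. By martingale representation, $Q$ adds a predictable drift $\psi$ to the noise, and
\begin{equation}
\label{entropy}
H(Q|Q_0)=\tfrac12E_Q\|\psi\|^2_{L^2}\,.
\end{equation}
The density is bounded above and below, so the stochastic integral of $\psi$ is a BMO martingale. Hence adding only the drift $\psi1_{B_i^c}$ defines a probability measure $Q_i$ \cite[Theorem 2.3]{Kaz}. It is admissible for $B_i$, and $H(Q|Q_i)=\frac12E_Q\|\psi1_{B_i}\|^2$. Thus $\sum_iH(Q|Q_i)\le H(Q|Q_0)$.

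Finally, $H(Q|Q_i)$ is at least the relative entropy of the laws of $1_{E_i}$. As $Q(E_i)\to1$, its lower limit is at least $-\log P_{B_i}^*(E_i)$.
\end{proof}

\noindent
Given a time $\theta$ and an interval $I$, the solution \emph{localized to} $I$ starts from $(u,w)(\theta)$ and feels the noise only on $I$.

\begin{lemma}
\label{lemLD}
For small $\sigma$, each of the following events has $P_B^*$-probability at most $q$.
\begin{itemize}
\item[(i)] $B$ is a square of side $2S$, and on $B$ there is no solution of \eqref{ctrl} of cost at most $r$ within distance $\eta_0$ of $(u,w)$.
\item[(ii)] $B=[\theta,\theta+T_1]\times I$ with $|I|\le6\ell$, and the true and the localized solution differ by more than $\eta_0$ at a point of $B$ whose distance from the lateral sides is at least $\ell-1$.
\end{itemize}
\end{lemma}

\begin{proof}
Suppose that $Q_0(E)>q$ for an admissible $Q_0$, and define $Q$ as above with $Q(E)\ge\frac34$. On $B$ we have $\sigma\xi=\phi+\sigma\tilde\xi$, where $\phi=\sigma\psi$ and $\tilde\xi$ is a white noise under $Q$. By \eqref{entropy}, $E_Q\|\phi\|^2\le r/4$ for small $\delta$, so $Q(\|\phi\|^2\le r)\ge\frac34$. Let $Z$ be the Dirichlet stochastic convolution of $\sigma g(u)\tilde\xi$ in $B$. The integrand is bounded, so $\sup|Z|\to0$ in $Q$-probability, uniformly in $Q$. Hence there is a point of $E$ at which $\|\phi\|^2\le r$ and $Z$ is as small as we like.

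In case (i), solve \eqref{ctrl} with $h=\phi g(u)/u$ and the initial and boundary values of $(u,w)$. By the linear estimate of Lemma \ref{lemLin}, the difference from $(u-Z,w)$ is at most a constant, independent of $\sigma$, times $\sup|Z|$. This contradicts $E$.

In case (ii), subtract the two equations and their stochastic convolutions. Apply Lemma \ref{lemLin} with a weight that decays exponentially away from the lateral sides. The difference is at most $e^{C(T_1+r)-\ell}+o(1)$, which is below $\eta_0$ if $\ell$ was chosen large.
\end{proof}

\noindent
Conditioning on an event in $\cF_\theta$ preserves admissibility for boxes after time $\theta$. So the bound in (ii) also holds conditionally on $\cF_\theta$.

A box is \emph{regular} if the event in (i) fails for all the squares $[0,2S]^2+S\Z^2$ that it contains. Inside a regular box the results of Section \ref{secDet} apply with $\rho=r$ and $L=L_1$.

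\subsection{Launching fronts}

A \emph{trial} at a grid time $\theta$ is an $\cF_\theta$-measurable choice of a spark $y$ and a point $b\ge y+10\ell$ such that $\cE(\theta,\cdot)\le\vt$ on $[y,b]$. Mirror images are allowed. We consider two outcomes, both in $\cF_{\theta+T_1}$:
\begin{itemize}
\item[$\sA$:] $\cE\le2\vt$ on $[\theta,\theta+T_1]\times[y+\ell,b]$.
\item[$\sB$:] At time $\theta+T_1$ there is a front of range $L_1$ at some $Y\in[y+D,y+\ell]$, and $[Y+L_1/2,b-2\ell]$ is calm during $[\theta,\theta+T_1]$.
\end{itemize}
If $b-y$ is large, the noise is likely to excite the medium somewhere ahead of $y$, and both outcomes are rare. What we control is their ratio.

\begin{lemma}
\label{lemTrial}
Let $Q$ be admissible for a box that contains $[\theta,\theta+T_1]\times[y-3\ell,b]$. Then
$$
Q(\sB|\cF_\theta)\ge p\,Q(\sA|\cF_\theta)-2(b-y)q\,.
$$
\end{lemma}

\begin{proof}
All probabilities are conditional on $\cF_\theta$. Divide the line into the cells of $\ell\Z$, numbered $I_j$ so that $y\in I_0$. Let $U^0$ be the solution localized to $I_{-2}\cup\dots\cup I_3$. For $j\ge3$ with $I_{j+1}\subset[y,b]$, let $U^j$ be the solution localized to $I_{j-1}\cup I_j\cup I_{j+1}$. These are functions of the white noise on the respective intervals.

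Let $F_j$ be the event that the amplitude of $U^j$ exceeds $\vt_0/2$ somewhere in $[\theta,\theta+T_1]\times I_j$, and let $G=\bigcap F_j^c$. By Proposition \ref{propIgn}(iii), $F_j$ has probability at most $1/100$ for small $\sigma$.

Take $\phi$ from Proposition \ref{propIgn}(ii), and let $\tilde Q$ add the drift $\phi/\sigma$ to the noise. This does not change the joint law of the $F_j$. Let $G_0$ be the event that $dQ/d\tilde Q\ge2p$ and that $U^0$ is within $\eta_0$ of the forced solution on $I_{-1}\cup\dots\cup I_2$, up to time $\theta+T_1$. Since $\|\phi\|^2\le r/2000$ and $p=e^{-r/(1200\sigma^2)}$, we have $\tilde Q(G_0^c)\le\frac14$ for small $\sigma$.

Each $F_j$ is independent of the family of all but four of the others, and $G_0$ is independent of the family $(F_j)_{j\ge5}$. In this situation the conditional form of the Lov\'asz local lemma \cite[Theorem 2.1]{HSS}, with all weights equal to $1/5$, gives
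$$
\tilde Q(G_0^c\,|\,G)\le(4/5)^{-2}\,\tilde Q(G_0^c)\le\tfrac12\,.
$$
Therefore $Q(G_0\cap G)\ge2p\,\tilde Q(G_0\cap G)\ge p\,\tilde Q(G)=p\,Q(G)$.

By Lemma \ref{lemLD}(ii), outside an event of probability $(b-y)q$ all the $U^j$ are within $\eta_0$ of the true solution on their inner cells. There $\sA\subset G$ and $G_0\cap G\subset\sB$.
\end{proof}

\subsection{Sources}

Introduce the scales, rounded up to even integers,
$$
T_2=p^{-2},\qquad\Lambda=p^{-3},\qquad N=p^{-5},\qquad H=p^{-9},\qquad T=p^{-10}.
$$
For $x\in3\Lambda\Z$ consider the \emph{window} $W(x)=[x-\Lambda,x+\Lambda]$. It is \emph{active} at a grid time if $\cE\ge\vt$ somewhere in it. It is \emph{silent} at the grid time $t$ if it is active at no grid time of $[t,t+T_1]$. We call $(t,x)$ a \emph{source} if $W(x)$ is silent at no grid time of $[t,t+T_2]$.

In the next two lemmas $B$ is a box with sides at most $6T$. All points considered lie in $B$, at least $T_2$ above its bottom and at least $2\Lambda$ from its other sides. The first lemma says that a source reaches every window.

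\begin{lemma}
\label{lemSpread}
Fix a grid time $t_1$ and window centres $x_1\ne x_2$. The event that $B$ is regular, $(t_1,x_1)$ is a source, and $W(x_2)$ is active at no grid time of
$$
\big[t_1+T_2/2,\ t_1+(|x_2-x_1|+3\Lambda)/c_1\big]
$$
has $P_B^*$-probability at most $q$.
\end{lemma}

\begin{proof}
Let $x_2>x_1$. For a grid time $\theta\in[t_1+T_2/2,t_1+T_2]$, let $y_\theta$ be the largest $y\in[x_1-\Lambda,x_2]$ with $\cE(\theta,y)\ge\vt$. If it exists, is a spark and is at most $x_2-\Lambda$, make a trial with $b=x_2$. Call its outcomes $\sA_\theta$ and $\sB_\theta$; they are empty if there is no trial. Suppose now that the event of the lemma occurs.

\emph{No $\sB_\theta$ occurs.} Otherwise we have a front with a clear interval ahead of it that extends through $W(x_2)$, because this window stays calm by \eqref{grid}. By Proposition \ref{propFront} the front advances at speed at least $c_1$ until its seeds lie in $W(x_2)$. This happens within the given time, a contradiction.

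\emph{Every period $[t,t+T_1]$ of trial times contains some $\theta$ for which $\sA_\theta$ occurs.} Since $W(x_1)$ is not silent, $y_\theta$ exists for some $\theta$ in the period. Choose $\theta$ with $y_\theta$ maximal. By \eqref{smooth} a trial is made at $\theta$. By \eqref{grid}, $\cE\le2\vt$ on $[y_\theta,x_2+\Lambda]$ throughout the period, so this interval is clear at time $t+T_1$. Repeated use of \eqref{P} keeps $\cE\le2\vt$ on $[y_\theta+\ell,x_2]$ up to time $t+2T_1$.

Split the grid times into $n=T_1/\Delta$ classes modulo $T_1$. In one of the classes at least $T_2/(5nT_1)$ of the $\sA_\theta$ occur. For admissible $Q$, Lemma \ref{lemTrial} gives
$$
E_Q\big[(1+p1_{\sA_\theta})1_{\sB_\theta^c}\,\big|\,\cF_\theta\big]\le1+12Tq\,.
$$
Multiply these bounds along a class and apply Markov's inequality. The probability in question is at most $2n(1+p)^{-T_2/(5nT_1)}$, which is below $q$ for small $\sigma$.
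\end{proof}

\noindent
The second lemma says that many visits create a new source.

\begin{lemma}
\label{lemRenew}
Fix a grid time $t_1$ and $N$ distinct windows $W(x_j)$. Let $\theta_j$ be the first grid time $\ge t_1$ at which $W(x_j)$ is active. The event that $B$ is regular, all $\theta_j$ are at least $2\Lambda$ below the top of $B$, and no $(\theta_j,x_j)$ is a source has $P_B^*$-probability at most $q$.
\end{lemma}

\begin{proof}
Let $B_j$ be the part of $B$ with $|x-x_j|\le\frac32\Lambda$. Let $E_j$ be the event that $B_j$ is regular, $\theta_j$ is at least $2\Lambda$ below the top, and $(\theta_j,x_j)$ is not a source. We show that $P^*_{B_j}(E_j)\le1-p^4$. Lemma \ref{lemProd} then gives the bound $(1-p^4)^N\le q$.

For a grid time $t$, let $G_t$ be the event that
\begin{itemize}
\item $\theta_j<t\le\theta_j+T_2$, and the window is silent at no time in $[\theta_j,t)$;
\item the window is active at $t-\Delta$ but not at $t$;
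\item the leftmost maximum point $y$ of $\cE(t,\cdot)$ in the window is a spark.
\end{itemize}
Because the window is active at $t-\Delta$, we have $G_t\in\cF_t$. On $G_t$ make a trial from $y$ towards the farther end $b$ of the window, so that $\Lambda\le|b-y|\le2\Lambda$.

On $E_j$, the first silent time $t\ge\theta_j$ satisfies $G_t\cap\sA_t$, by \eqref{smooth} and \eqref{grid}. On the other hand, suppose that $G_t\cap\sB_t$ occurs and $B_j$ is regular. Since $\Lambda\gg L_1T_2$, Proposition \ref{propFront} can be iterated for a time $T_2+T_1$. It places a seed in the window at intervals of length $T_*\le T_1$. So $(\theta_j,x_j)$ is a source and $E_j$ fails.

At most $T_2/\Delta$ of the $G_t$ occur together. For $Q$ admissible for $B_j$, Lemmas \ref{lemTrial} and \ref{lemLD}(i) therefore give
$$
p\,Q(E_j)\le p\sum_tQ(G_t\cap\sA_t)\le\frac{T_2}{\Delta}\,\big(1-Q(E_j)\big)+p^{-30}q\,.
$$
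Hence $1-Q(E_j)\ge p^4$ for small $\sigma$.
\end{proof}

\subsection{Proof of Theorems \ref{th1} and \ref{th2}}

Fix $c'\in(c,c_1)$. A point $(t,x)$ is \emph{occupied} if there is a source $(t_1,x_1)$ with $t_1\ge T_2$ and $|t_1-t|+|x_1-x|\le H$. It is \emph{open} if the box
$$
B=[(t-T)_+,\,t+3T]\times[x-3T,\,x+3T]
$$
is regular and none of the events of Lemmas \ref{lemSpread} and \ref{lemRenew} occurs in it. In the latter we use all groups of $N$ consecutive windows. A union bound gives
\begin{equation}
\label{closed}
P_B^*\big((t,x)\text{ is not open}\big)\le C\Delta^{-1}T^3q\le q^{1/2}\,.
\end{equation}

\emph{If $(t,x)$ is open and occupied, then $(t+T,x')$ is occupied whenever $|x'-x|\le c'T$.} To see this, start from a source $(t_1,x_1)$ and choose $N$ consecutive windows near $x'$ that do not include $W(x_1)$. By Lemma \ref{lemSpread} they all become active. By Lemma \ref{lemRenew} there is then a source $(t_2,x_2)$ with
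$$
|x_2-x'|\le CN\Lambda\,,\qquad T_2/2\le t_2-t_1\le|x'-x_1|/c_1+CN\Lambda\,.
$$
The first such step ends before time $t+T$. Repeat it with the same $x'$. Each further step takes a time between $T_2/2$ and $CN\Lambda\ll H$, so one of these sources shows that $(t+T,x')$ is occupied.

\emph{If the origin is open, it is occupied.} For small $\kappa$ and $\eps$, condition {\bf (I)} provides a front of range $L_1$ at some $Y\in[0,C]$. Since $\mu\le1/(10A)$, the interval $[Y+L_1/2,\Lambda]$ is clear at time $0$. By Proposition \ref{propFront}, $(T_2,0)$ is a source.

\medskip
Let $\delta=(c'-c)/3$ and $|v|\le c+2\delta$. Consider the oriented lattice of the points $(nT,(nv+j\delta)T)$, with $n+j$ even and edges from $(n,j)$ to $(n+1,j\pm1)$. Among any $l$ sites there are at least $l/C$ whose boxes are disjoint. By Lemma \ref{lemProd} and \eqref{closed}, $l$ given sites all fail to be open with probability at most $q^{l/C}$.

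Now use the contour argument of \cite{Dur}. If no open path joins $(0,0)$ to $(2n,0)$, a dual path crosses the diamond between these two sites. If its length is $l$, it starts within distance $l$ of one of the two tips. At least half of its steps cross edges that point out of the cluster of the origin, so it is adjacent to at least $l/4$ sites that are not open. Thus, uniformly in $n$ and $v$,
\begin{equation}
\label{perc}
P\big((0,0)\not\to(2n,0)\big)\le\sum_{l\ge1}Cl3^lq^{l/C}\le q^{1/C'}\,.
\end{equation}
By Fatou's lemma, with probability at least $1-q^{1/C'}$ infinitely many of the sites $(2n,0)$ are reached, and then there is an infinite open path. We use this for $v=0$ and $v=\pm(c+2\delta)$. The total exceptional probability is at most $\exp(-\kappa_0/(\eps\sigma^2))$.

\medskip
It remains to pass from sources to spikes. Every site reached by an open path has a spark within distance $2H$, at a grid time. By Proposition \ref{propIgn}(i) and Girsanov's theorem there is $p_0>0$, depending on $\sigma$, with the following property. Conditionally on the past, a spark is followed by a seed at the same place within time $C/\eps$ with probability at least $p_0$. A seed moves to any prescribed point within distance $1$, in unit time, with probability at least $p_0$ as well.

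Take $v=c+2\delta$. Let $\theta_n$ be the first grid time in $[nT-T/4,nT+T/4]$ with a spark in $[(c+\delta)nT-T,\,nT+T]$. If there is an infinite open path, all $\theta_n$ are finite. The probability that $\lceil\sqrt n\,\rceil$ consecutive ones, starting with $\theta_n$, are finite and produce no seed is at most $(1-p_0)^{\sqrt n}$. The Borel-Cantelli lemma gives the spikes at $x\ge ct$ in (i). Those at $x\le-ct$ are obtained in the same way.

For $v=0$ there are sparks in $[-T,T]$ at arbitrarily large times. Each leads to a seed at a given integer, within a bounded time, with conditional probability bounded below. The conditional Borel-Cantelli lemma gives (ii). This proves Theorem \ref{th1}.

\medskip
For Theorem \ref{th2}, start from the long stimulus. Average the law of $(u,w)(t,x+\cdot)$ over $t\in[s,2s]$ and $|x|\le cs/2$. The local H\"older norms of $u$ have bounded moments. So do those of $w-e^{-\eps\gamma t}w_0$, which is a time average of $u$. The averages are therefore tight as $s\to\infty$. By the Feller property, any limit $\pi$ is stationary and translation invariant.

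By \eqref{perc}, each point $(2nT,x)$ in the averaging region is reached by an open path with probability at least $\frac12$. Together with \eqref{grid}, this shows that the averages give a mass bounded below to the closed set $\{\max_{|x|\le\Lambda}\cE\ge\vt/2\}$. So $\pi$ is not concentrated at the rest state. The rest state is itself stationary, so we may remove its atom from $\pi$ and normalize. \qed

\section{Proof of Lemma \ref{lemDecay} and Proposition \ref{propFront}}
\label{secFront}

\subsection{Linear estimates}

\begin{lemma}
\label{lemLin}
Let $\varphi>0$ satisfy $|\varphi'|\le\varphi$. Let $z,\zeta$ be bounded and continuous on $[0,t]\times I$, with
$$
|z_t-z_{xx}|\le(C_0+|h|)|z|+|\zeta|+(\alpha+e)\varphi\,,\qquad|\zeta_t|\le C_0(|z|+|\zeta|)+\alpha\varphi\,,
$$
where $\|e\|_{L^2}\le\alpha$. Suppose that $|z|\le\alpha\varphi$ on the parabolic boundary and $|\zeta|\le\alpha\varphi$ at time $0$. Then
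$$
|z|+|\zeta|\le\alpha\,e^{C(1+t+\|h\|^2)}\varphi\,,
$$
where $C$ depends only on $C_0$.
\end{lemma}

\begin{proof}
For $s\le1$ the heat kernel satisfies
$$
\|G_s(x-\cdot)\varphi\|_{L^1}\le C\varphi(x),\qquad\|G_s(x-\cdot)\varphi\|_{L^2}\le Cs^{-1/4}\varphi(x).
$$
Consider a time interval whose length, and on which the $L^2$-norm of $h$, are below a small constant. By Duhamel's formula, $\alpha+\sup(|z|+|\zeta|)/\varphi$ grows on it by at most a constant factor. We can cut $[0,t]$ into at most $C(1+t+\|h\|^2)$ such intervals.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lemDecay}]
We may assume that $d$ is large. Put
$$
\varphi(y)=\big(e^{-2\mu_0|y-x|}-e^{-2\mu_0(d-1)}\big)_+,\quad v=\varphi u,\quad U=\|v\|_{L^2}^2,\quad V=\|\varphi w\|_{L^2}^2\,.
$$
We have
$$
\int\varphi^2uu_{xx}=-\|v_x\|^2+\int\varphi'^2u^2\le-\|v_x\|^2+8\mu_0^2U+Ce^{-2\mu_0d}\,.
$$
Next, $uf(u)\le-au^2+(1+a)u^3$. Integrating by parts on unit intervals gives $|\int uv^2|\le C\vt_0\|v\|^2_{H^1}$ up to time $t$. Finally,
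$$
\int hv^2\le\tfrac a8\|v\|_{H^1}^2+C\|h(s)\|_{L^2}^2U\,.
$$
For small $\mu_0$ and $\vt_0$ we obtain, at times $s\le t$,
\begin{align*}
\tfrac12U'&\le-\tfrac a4U+C\|h(s)\|^2U-\int\varphi^2uw+Ce^{-2\mu_0d}\,,\\
\tfrac12V'&=\eps\int\varphi^2uw-\eps\gamma V\,.
\end{align*}
On $[t,t+t_*]$ the same holds with $C$ in place of $-a/4$.

The mixed terms cancel in $\eps U+V$. For a small $\lambda\le\gamma/2$, Gronwall's lemma gives
$$
\eps U+V\le e^{C(1+\rho)}\big(\alpha^2e^{-2\lambda\eps s}+e^{-2\mu_0d}\big),\qquad s\le t+t_*\,.
$$
Inserting this bound for $V$ into the first inequality gives the same bound for $U$. The interior $L^2$--$L^\infty$ estimate for the first equation of \eqref{ctrl} costs another factor $e^{C(1+\rho)}$, by the subdivision used in Lemma \ref{lemLin}. This yields the assertion for $u(s,x)$ at all times $s\le t+t_*$. Integrating the second equation yields it for $w$.
\end{proof}

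\subsection{The scalar equation}

We use two results of Fife and McLeod \cite{FMcL}. Consider a bistable nonlinearity with stable zeros $0$ and $z>0$ and with front speed $\tilde c>0$.
\begin{itemize}
\item[(F1)] If the initial condition stays below the middle zero by a fixed amount near $+\infty$, then $\limsup_{t\to\infty}\sup_{x\ge c't}\bar u\le0$ for every $c'>\tilde c$.
\item[(F2)] If it exceeds the middle zero by a fixed amount on a sufficiently long interval, then $\bar u\to z$ uniformly on $|x|\le c't$ for every $c'<\tilde c$.
\end{itemize}
In \cite{FMcL} the initial values lie between the stable zeros. Bounded data are reduced, by comparison with constant solutions, to data with an arbitrarily small overshoot, which the sub- and supersolutions of \cite{FMcL} allow.

\begin{lemma}
\label{lemScalar}
There are $R\ge1$, speeds $c<c_1<c_2<c_0$, an integer $t_*$ and $R_2$ such that every solution of $\bar u_t=\bar u_{xx}+f(\bar u)$ with $|\bar u(0)|\le M$ has the following properties.
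\begin{itemize}
\item[(i)] If $\bar u(0)$ has a seed at $0$, then $\bar u(t_*,x)\ge\frac45$ for $|x|\le R+c_2t_*$.
\item[(ii)] If $|\bar u(0,x)|\le Me^{-\mu x}$, then either $|\bar u(t_*,x)|\le\frac M2e^{-\mu(x-c_1t_*)}$ for all $x$, or $\bar u(t_*)\ge\frac45$ on $[x-R,x+R]$ for some $|x|\le R_2$.
\end{itemize}
\end{lemma}

\begin{proof}
Choose $R$ by (F2). Then (i) holds for any $c_2<c_0$ and all large $t_*$. By (F2) and continuous dependence there are $\delta,R'$ such that data $\ge1-\delta$ on $[-R',R']$ give $\bar u\ge\frac45$ on $[-R,R]$ at all times.

Let $\delta'>0$ be small. From some time $t_1-2$ on, $z=1+\delta'-\bar u$ is nonnegative and satisfies $z_t-z_{xx}\ge-Cz$. If $\bar u(t,x)\ge1-\delta'$ with $t\ge t_1$, it follows that $\int G_1(x-y)z(t-1,y)\,dy\le C\delta'$. Since $z$ is uniformly Lipschitz in space, $\bar u(t-1)\ge1-\delta$ on $[x-R',x+R']$ for a suitable fixed $\delta'$. So if the second alternative in (ii) fails, then
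$$
\bar u<1-\delta'\qquad\text{on }[t_1,t_*]\times[-R_2,R_2]\,.
$$

Let $\tilde f\le f$ be bistable, equal to $f$ below $1-\delta'$, with upper zero $1-\delta'/2$. Its speed $\tilde c$ is positive for small $\delta'$. It is smaller than $c_0$, because in the phase plane for $\tilde f$ at speed $c_0$ the orbit from $0$ overshoots the upper zero. Choose $\max(c,\tilde c)<c_3<c_1<c_2<c_0$.

Let $\tilde u$ solve the equation with $\tilde f$ from time $t_1$, with data $\min(M,Ce^{-\mu x})\ge\bar u(t_1)$. By (F1) there is $t_2$, independent of $t_*$, such that $\tilde u\le a/8$ for $t\ge t_2$ and $x\ge c_3t$. We may also assume that $\bar u\ge-a/4$ for $t\ge t_2$. Take $R_2$ large in terms of $t_*$. Then, during $[t_1,t_*]$, we have $\bar u\le\tilde u+a/8$ for $|x|\le R_2/2$ and $\bar u\le a/4$ for $x\ge R_2/2$.

Hence $|\bar u|\le a/4$, and so $f(\bar u)/\bar u\le-a/2$, for $t_2\le t\le t_*$ and $x\ge c_3t$. Since $\mu^2\le a/2$, comparison in this region gives $|\bar u(t_*,x)|\le Ce^{-\mu(x-c_3t_*)}$, with $C$ independent of $t_*$. For large $t_*$ this is the first alternative.
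\end{proof}

\subsection{Proof of Proposition \ref{propFront}}

A time interval $[t,t+t_*]$ is called a \emph{slice}.

\begin{lemma}
\label{lemSlice}
There are $R_1>c_2t_*$, $\eta\le1$ and $J\ge8R_1$ such that the following holds for large $C_1$ and small $\eps$.
\begin{itemize}
\item[(i)] Let there be a seed at $(t,x)$. If the cost and $|w|$ are at most $\eta$ on $[t,t+t_*]\times[x-R_1,x+R_1]$, then at time $t+t_*$ there are seeds at all $x'$ with $|x'-x|\le c_2t_*$.
\item[(ii)] At time $t$ let there be an envelope at $Y$, and let $[Y+L/2,Y+3L]$ be clear, so that \eqref{P} applies. Let $K\le\rho$ be the cost on $[t,t+t_*]\times[Y-R_1,Y+2L]$, and put $Y'=Y+J(1+K)$. Then during the slice
$$
|u|+|w|\le\tfrac\eta8e^{-\mu(x-Y')}\qquad\text{for }Y\le x\le Y+2L\,.
$$
\item[(iii)] If in addition $K\le\eta$, and $|w|\le\eta$ on $[t,t+t_*]\times[Y-R_1,Y]$, then at time $t+t_*$ there is an envelope at $Y+c_1t_*$ or a seed in $[Y-J/4,Y+J/4]$.
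\end{itemize}
\end{lemma}

\begin{proof}
(i) Let $\bar u$ be the scalar solution with the same data on $[x-R_1,x+R_1]$ and zero data elsewhere. By Lemma \ref{lemLin}, $|u-\bar u|\le C(\sqrt\eta+e^{-R_1/2})$ within distance $R_1/2$ of $x$. Now use Lemma \ref{lemScalar}(i).

(ii) Let $\varphi=e^{-\mu(x-Y)}$ on $[Y-R_1,Y+2L]$. On the parabolic boundary we have $|u|+|w|\le C\varphi$. For $x\le Y$ this is trivial, on $[Y,Y+L]$ it is the envelope, and further right it follows from \eqref{P}. Lemma \ref{lemLin} gives
\begin{equation}
\label{grow}
|u|+|w|\le e^{C(1+K)}\varphi\,,
\end{equation}
with $C$ independent of $R_1$ and $\eta$. Take $J$ large.

(iii) By \eqref{grow} and the equation for $w$, we have $|w|\le(\eta/4+C\eps)\varphi$ for $x\ge Y$. This gives the bound on $w$ required for an envelope at $Y+c_1t_*$.

Let $\bar u$ be the scalar solution with the data $u(t)1_{[Y-R_1,Y+2L]}$. In the equation for $u-\bar u$, the source $hu-w$ is bounded by $C(|h|+\eta)\varphi$. The boundary values are at most $Ce^{-\mu R_1}\varphi$ on the left and $C\varphi$ on the right. Add to the weight a term that decays at rate $1$ away from the right boundary. Lemma \ref{lemLin} then gives
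$$
|u-\bar u|\le C\big(\sqrt\eta+e^{-\mu R_1}+e^{-L/2}\big)\varphi\qquad\text{for }x\le Y+L\,.
$$
The factor can be made as small as we like. Now apply Lemma \ref{lemScalar}(ii), with $J\ge4R_2$. Beyond $Y+L$ use \eqref{P}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{propFront}]
Cut $[t,t+T_*]$ into slices with endpoints $t_n$. We define positions $Y_n$ of envelopes, starting from $Y_0=Y$. Let $K_n$ be the cost in Lemma \ref{lemSlice}(ii) for the $n$-th slice. The slice is
\begin{itemize}
\item \emph{noisy} if $K_n>\eta$;
\item \emph{slow} if $K_n\le\eta$ and there is an envelope at $Y_n+c_1t_*$ at its end;
\item \emph{fertile} otherwise.
\end{itemize}
Put $Y_{n+1}=Y_n+c_1t_*$ for a slow slice and $Y_{n+1}=Y_n+J(1+K_n)$ for the others.

For large $C_1$ we have $J(1+\rho)\le L/8$. So Lemma \ref{lemSlice}(ii) and \eqref{P} keep $\cE\le\vt_0/4$ to the right of $Y_n+L/2$, apart from a loss of $L$ per slice at the end $b$. The construction can therefore be continued through all slices.

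We have $|w_t|\le C\eps$, and $C\eps T_*\le\eta/8$ for small $\kappa$ and $\eps$. A point to the right of $Y$ has $|w|\le\eta/4$ when it is first in the range of an envelope. Hence, during the $n$-th slice,
\begin{equation}
\label{wsmall}
|w|\le\eta\ \text{ on }[X-J,Y_n+L]\,,\qquad|w|\le\tfrac38\eta\ \text{ on }[Y,Y_n+L]\,.
\end{equation}
By Lemma \ref{lemSlice}(iii), each fertile slice ends with a seed within $J/4$ of $Y_n$.

The sequence $\Xi_n=Y_n-c_1t_n$ is nondecreasing. It does not change in slow slices and grows by at most $2J$ in a fertile one. There are at most $k$ noisy slices, and together they add at most $J(k+r)\le2Jk$.

\emph{There are at least $2k+1$ fertile slices.} Follow each of the initial seeds along a corridor of half-width $R_1$ that moves by $c_2t_*$ per slice. These $k+1$ corridors are disjoint, so one of them has cost at most $\eta$. If $\rho=0$, any corridor has this property. By Lemma \ref{lemSlice}(i) and \eqref{wsmall}, the seed survives along this corridor. Indeed, the envelope forces a seed to stay to the left of $Y_n+C$, so the corridor remains in the region \eqref{wsmall}. Consequently $\Xi$ increases in total by at least
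$$
(c_2-c_1)T_*-D-C\,.
$$
For large $C_2$ this exceeds $6Jk$, which is impossible with only $2k$ fertile slices.

\emph{The new seeds.} Take the seeds produced by the last $2k+1$ fertile slices, and follow them along corridors that move by $c_1t_*$ per slice. A fertile slice raises $\Xi$ by at least $J-c_1t_*$. So these corridors are separated by at least $J/2-c_1t_*>2R_1$. At most $k$ of them have cost larger than $\eta$, and hence $k+1$ seeds survive to the end.

Let $Y'$ be the last $Y_n$. Each surviving seed lies behind $Y'$, at a distance of at most $3J+4Jk+2Jk\le D$. Finally, $c_1T_*\ge D+J$ for large $C_2$, so $Y'-D-J\ge Y$. The second bound in \eqref{wsmall} is then the required bound on $w$.
\end{proof}

\section{Proof of Proposition \ref{propIgn} and Theorem \ref{th3}}
\label{secIgn}

\noindent
Let $\chi$ be Lipschitz and supported in $[-2,2]$, with $\chi(0)=0$. By {\bf (A2)}, the feedback term $\chi(u)$ can be added to the first equation by the bounded forcing $\phi=\chi(u)/g(u)$. Once the feedback system has been solved, we regard $\phi$ as a given function of $(t,x)$.

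\begin{lemma}
\label{lemSteer}
Suppose that $\pm u(0)\ge\alpha>0$ on an interval of length $\delta$, within distance $d$ of a compact interval $I$. There is a forcing of duration $1$, with size and support bounded in terms of $\alpha,\delta,d$ and $|I|$, such that $\pm u(1)\ge1$ on the $1$-neighbourhood of $I$. Afterwards $\pm u\ge1$ can be maintained on $I$ for any length of time, by a forcing supported in that neighbourhood and bounded independently of $\alpha,\delta,d$ and $I$.
\end{lemma}

\begin{proof}
We use only that $|f(u)-w|\le C_0$, so it suffices to treat the sign $+$. Let $\alpha\le1$. Add the feedback $K\chi(u)$, where $\chi\ge0$ is supported in $[0,2]$ and equals $1$ on $[\alpha/4,3/2]$.

Choose a smooth family of bumps $\underline u(t,\cdot)\le1$, $0\le t\le1$, as follows. At time $0$ the bump has height $\alpha$ and exceeds $-M$ only inside the given interval. At time $1$ it equals $1$ on the neighbourhood of $I$. Below the level $\alpha/2$, its two flanks are translates of $-M-1+e^{\pm\beta x}$, moving at bounded speed.

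For large $\beta$ we have $\underline u_{xx}-\underline u_t\ge C_0$ on the flanks, down to the level $-M$. Elsewhere $\chi(\underline u)=1$. So for large $K$, $\underline u$ is a subsolution of $u_t=u_{xx}-C_0+K\chi(u)$, and $u\ge\underline u$. For the last assertion use a stationary bump with $\alpha=1$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{propIgn}]
We write $C_\vt$ for constants that may depend on $\vt$ but not on $\eps$.

\smallskip\noindent
{\bf Step 1: a bump.} Run the system without forcing. We claim that $|u|\ge1/C_\vt$ at a point of $[y-1,y+1]$, at some time in $[1/C_\vt,2]$.

If the integral term in $\cE(0,y)$ is at least $\vt/2$, there is a smooth test function $0\le\chi\le1$ with $|\int u\chi|\ge\vt/4$. This integral is Lipschitz in time with constant $C_\vt$, which gives the claim. Otherwise $|w(0,y)|\ge\vt/2$. By \eqref{smooth}, $w$ then has a fixed sign and $|w|\ge\vt/8$ on $[1,2]\times[y,y+\delta_0]$. Testing the first equation on this rectangle gives $\sup|u|\ge1/C_\vt$ there.

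By interior regularity we obtain an interval of length $1/C_\vt$ on which $\pm u\ge1/C_\vt$.

\smallskip\noindent
{\bf Step 2: rebound.} Suppose the sign is negative. Let $I=[y,y+d]$ with $d=C\log(1/\vt)$. By Lemma \ref{lemSteer} we make $u\le-1$ on $I$ and hold it there. Then $w_t\le-\eps/2$ wherever $w\ge-\vt$. So $w\le-\vt$ on $I$ after the time $2(\sup_Iw_++\vt)/\eps$. The holding costs at most $Cd$ per unit time.

Now switch off the forcing for a time $d$, during which $w\le-\vt/2$ on $I$. Since $f(u)\ge-au$ for $u\le1$, the function
$$
\frac\vt{2a}-(M+1)\Big(e^{-at}+e^{-\sqrt a(x-y)}+e^{-\sqrt a(y+d-x)}\Big)
$$
is a subsolution on $I$, with $t$ counted from the release. It gives a positive bump in the middle of $I$.

From a positive bump, Lemma \ref{lemSteer} makes $u\ge1$ on any prescribed bounded interval. This proves (i).

\smallskip\noindent
{\bf Step 3: the cost in (ii).} Here $\sup_Iw_+\le2\vt$ at the start of the holding period. Fix a time
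$$
t_0\in(1+t_*\Z)\cap[7\vt/\eps,\,8\vt/\eps]\,.
$$
We create a seed at $y+J$ and hold it until $t_0$. There is no forcing after $t_0$. The forcing is supported within distance $C_\vt$ of $y$, and
$$
\|\phi\|^2\le C_\vt+C\vt\log(1/\vt)/\eps\,.
$$
This is at most $r/2000$ if we take first $\vt$ and then $\eps$ small. We also have $|w|\le C\vt\le\eta/4$ on $[y,y+5\ell]$ up to time $t_0$.

\smallskip\noindent
{\bf Step 4: the front.} Suppose that $\cE(0,\cdot)\le\vt$ on $[x-d',x+d']$ and that there is no forcing there. Then
\begin{equation}
\label{short}
|u(1,x)|+\sup_{t\le1}\cE(t,x)\to0\qquad\text{as }\vt,\eps\to0,\ d'\to\infty\,.
\end{equation}
Indeed, the initial data tend to zero weakly, and any limit is a bounded solution of the scalar equation with zero data. So for small $\vt$ and a fixed $d'$, at time $1$ we have $|u|+|w|\le e^{-4\mu L_0}$ at all such $x$. Repeated use of \eqref{P} with $\rho=0$ now proves (iii).

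In the situation of (ii), \eqref{short} gives at time $1$ an envelope of range $L_0$ at a point $y+C_\vt$, with a clear interval ahead of it. We choose this point to the right of $y+J$ and at a distance of more than $R_1$ from the forcing. By Lemma \ref{lemSlice}(ii) with $K=0$, the envelope moves by $J$ per slice. At time $t_0$ it is at a point
$$
Y\le y+C_\vt+8J\vt/\eps\le y+D\,,
$$
provided $\vt\le\kappa$. Together with the seed at $y+J$, this is the hypothesis of Proposition \ref{propFront} for $\rho=0$. We iterate that proposition up to a time $T_1\in t_0+T_*\mathbb N$ with $T_1\ge T_0+T_*+1$. The result is a front of range $L_0$ at some $Y\in[y+D,y+\ell]$. Moreover $\cE\le\vt_0/4$ on $[0,T_1]\times[Y+L_0/2,y+4\ell]$.

It remains to extend the range. For $x\in[Y+L_0,Y+L_1]$ apply Lemma \ref{lemDecay} with zero cost and $d=(x-Y)/2$. At time $T_1$ it gives
$$
|u|+|w|\le C\big(e^{-4\mu L_1}+e^{-5\mu(x-Y)}\big)\le\tfrac\eta8e^{-\mu(x-Y)}\,.
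$$
So the front has range $L_1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th3}]
Constants $C_\eps$ and $\lambda_\eps>0$ may depend on $\eps$.

\smallskip\noindent
{\bf Step 1: small states die out.} The linearization of \eqref{FHN} at rest dissipates $\int u^2+w^2/\eps$. It therefore generates an exponentially stable semigroup on $L^2\times L^2$. Its response to the initial state consisting of a Dirac mass in $u$ has squared $L^2$-norm at most $C_\eps(1+t^{-1/2})e^{-\lambda_\eps t}$.

Let the initial state have norm at most $\alpha$ in $L^2\cap L^\infty$, and let $\tau$ be the first time at which $\|u\|_\infty\ge\delta$. By the mild formulation and It\^o's isometry, $n(t)=E[1_{t<\tau}\|(u,w)(t)\|_{L^2}^2]$ satisfies
$$
n(t)\le C_\eps\alpha^2e^{-\lambda_\eps t}+C_\eps(\delta^2+\sigma^2)\int_0^t\big(1+(t-s)^{-1/2}\big)e^{-\lambda_\eps(t-s)}n(s)\,ds\,.
$$
For small $\delta$ and $\sigma$ it follows that $n(t)\le C_\eps\alpha^2e^{-\lambda_\eps t/2}$.

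The solution is bounded, so the same estimate holds for the eighth power of the $L^8$-norm. The factorization estimate for the heat equation (see \cite{DZ}) turns this into
$$
E\sup_{t\in[j,j+1],\,t\le\tau}\|u(t)\|_\infty^8\le C_\eps\alpha^2e^{-\lambda_\eps j/2}\,.
$$
Sum over $j$. For small $\alpha$ we find that, with probability at least $\frac12$, $\tau=\infty$ and $\|u(t)\|_\infty\to0$.

\smallskip\noindent
{\bf Step 2: reaching a small state.} Add the feedback $-\chi(u)u$, where $0\le\chi\le1$ is Lipschitz, supported in $[a/4,2]$ and equal to $1$ on $[a/2,3/2]$. The resulting reaction term $F$ satisfies $uF(u)\le-u^2/C$. The corresponding forcing satisfies $|\phi|\le C|u|$. By the energy identity,
$$
\|\phi\|^2\le C\iint u^2\le CE_0\,,
$$
and the solution tends to zero in $L^2$. By interior regularity and the equation for $w$, it also tends to zero in $L^\infty$. Choose a time at which its norm in $L^2\cap L^\infty$ is below $\alpha/2$, and add the drift $\phi/\sigma$ to the noise up to that time.

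Under the new measure the solution converges to the forced one as $\sigma\to0$. The convergence holds in $L^2$ by It\^o's isometry, and then in $L^\infty$ as in Step 1. By Girsanov's theorem, a state of norm at most $\alpha$ is reached with $P$-probability at least $\exp(-(\|\phi\|^2+1)/\sigma^2)$. The Markov property and Step 1 give the first assertion.

For the long stimulus we have $E_0\le C/\eps$, and the upper bound follows from Theorem \ref{th1}.
\end{proof}

\end{document}
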